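# Quantum Queries and the Kesten–Stigum Bound in Sparse Block Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the sparse stochastic block model with average degree $d$ and second eigenvalue $\lambda$, the Kesten–Stigum bound $d\lambda^2=1$ is conjectured to separate easy instances from hard ones. With five or more clusters it need not be the information-theoretic threshold, and the evidence for the conjecture comes from restricted families of algorithms.

We show that it is exactly the threshold for quantum algorithms that make a sublinear number of adjacency-list queries, with no restriction on their computation. For every fixed number of clusters, $\Omega(n)$ queries are necessary below the bound. Above it, $n^{1/(2+\gamma)+o(1)}$ queries suffice, where $\gamma=\log(d\lambda^2)/\log d$. For two clusters we prove that this exponent is optimal everywhere above the bound.

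## 1 Introduction

The stochastic block model is a standard benchmark for finding clusters in networks. Each of $n$ vertices receives one of $q$ labels uniformly at random. Two vertices are then joined with probability $a/n$ if their labels agree and $b/n$ if they differ. The relevant parameters are
$$d=\frac{a+(q-1)b}{q},\qquad \lambda=\frac{a-b}{a+(q-1)b}.$$

Decelle, Krzakala, Moore and Zdeborová [DKMZ] predicted that the clusters can be found efficiently precisely when $d\lambda^2>1$. Efficient algorithms above this bound are known [Mas, MNS2, BLM, AS]. Below it, recovery is impossible for two clusters [MNS1]. For $q\ge5$, however, exhaustive search succeeds for some parameters below the bound [AS, BMNN]. In that range, hardness has been proved for particular classes of methods, notably low-degree polynomials [HS, BBKMW].

### 1.1 The block model with quantum queries

These results assume that the whole graph is available. A large network is often accessed by asking for the neighbors of one vertex at a time. We study quantum algorithms that may ask such questions in superposition.

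The closest earlier work concerns property testing in bounded-degree graphs. Ambainis, Childs and Liu [ACL] test bipartiteness with $\tilde O(n^{1/3})$ quantum queries, and expansion with an exponent that tends to $1/3$ as the promised gap widens. Kayal, Sen and Szabó [KSS] recently proved nearly matching lower bounds, and asked how the complexity depends on the gap. A linear quantum lower bound is known for testing 3-colorability [AMSS]. Classically, noise in a planted partition pushes the exponent above the birthday value $1/2$ [CKKMP].

### 1.2 What few queries can reveal

Query complexity places no limit on computation. An algorithm may therefore combine exhaustive search, which can cross the Kesten–Stigum bound, with quantum access to every part of the graph.

**Question 1.** For which parameters can a quantum algorithm find the clusters with $o(n)$ queries?

When the clusters are almost disconnected, the problem resembles collision finding, which costs $n^{1/3}$ queries. The question of [KSS] then has the following counterpart for random graphs.

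**Question 2.** How does the number of queries grow as the signal weakens?

### 1.3 Our results

Our first two theorems answer Question 1 for every number of clusters, apart from the critical case $d\lambda^2=1$.

**Theorem 1 (Informal version).** *If $d\lambda^2>1$, then $n^{1/(2+\gamma)+o(1)}$ quantum queries suffice to detect the clusters, and to guess better than chance whether two given vertices lie in the same one.*

**Theorem 2 (Informal version).** *If $d\lambda^2<1$, then both tasks require $\Omega(n)$ quantum queries.*

Thus the exponent jumps from $1$ to below $1/2$ at the Kesten–Stigum bound, even for models in which the problem is solvable on both sides of it. Theorem 2 is unconditional. It bounds queries rather than time, so it does not prove the conjecture of [DKMZ].

For two clusters we also answer Question 2.

**Theorem 3 (Informal version).** *For $q=2$, the exponent $1/(2+\gamma)$ is optimal for both tasks.*

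This exponent rises from $1/3$ to $1/2$ as the signal falls to the threshold. To our knowledge, no lower bound polynomially larger than $n^{1/3}$ has been published for the block model.

### Open Problems

We expect Theorem 3 to hold for all $q$. Our proof uses a correlation inequality that is specific to the Ising model. We also leave open the critical case, and the gate complexity of the algorithm in Theorem 1.

## 2 Model

### 2.1 Stochastic Block Model

Fix $q\ge2$ and $a,b>0$ with $d>1$. Note that $|\lambda|<1$. Put $p=d/n$ and $\kappa(i,j)=q\,\mathbf 1[i=j]-1$.

Under the planted law $\mathbb P_1$, the labels $\sigma_v\in[q]$ are independent and uniform. Given the labels, each edge $uv$ appears independently with probability $p(1+\lambda\kappa(\sigma_u,\sigma_v))$. The null law $\mathbb P_0$ is $G(n,p)$. We identify graphs on $[n]$ with their edge sets. Constants may depend on all fixed parameters, and $n$ is always large.

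**Detection:** An algorithm solves detection if it accepts with probability $1-o(1)$ under $\mathbb P_1$ and $o(1)$ under $\mathbb P_0$.

**Recovery:** The algorithm receives independent uniform vertices $u,v$ and outputs $Y\in\{0,1\}$. Its *advantage* is $\mathbb E_1[\kappa(\sigma_u,\sigma_v)Y]$. It solves recovery if the advantage is bounded below by a positive constant.

Lower bounds for this task also apply to algorithms that output a full labeling $\hat\sigma$. To see this, let $m_{ij}$ be the fraction of vertices with $\sigma=i$ and $\hat\sigma=j$, and let $m_j=\sum_i m_{ij}$. The rule $Y=\mathbf 1[\hat\sigma_u=\hat\sigma_v]$ has conditional advantage $q\sum_{i,j}(m_{ij}-m_j/q)^2$. This is at least $\epsilon^2$ whenever some relabeling of $\hat\sigma$ is correct on a $1/q+\epsilon$ fraction of the vertices.

### 2.2 Quantum Queries

A query is the unitary $O_G|v,z\rangle=|v,z\oplus G_v\rangle$, where $G_v\in\{0,1\}^n$ is row $v$ of the adjacency matrix. An algorithm alternates queries with arbitrary unitaries that do not depend on $G$, and then measures.

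Two such queries simulate a degree query or an adjacency-list query. Conversely, all degrees are at most $\log n$ with high probability, and then $O(\log n)$ adjacency-list queries simulate $O_G$. So all three theorems hold in the usual adjacency-list model as well.

**Lemma 1.** *The state $\psi(G)$ after $T$ queries is a sum of functions of $G$, each depending on at most $T$ rows. The acceptance probability is a sum of functions each depending on at most $2T$ rows.*

*Proof.* Split each query according to the value $v$ of the query register. The term for $v$ depends only on $G_v$. Expanding the product of the $T$ queries gives the first claim. The acceptance probability is a quadratic form in $\psi(G)$. ∎

## 3 Recovery above the threshold

In this section $d\lambda^2>1$. Put $\gamma=\log(d\lambda^2)/\log d\in(0,1)$ and $\beta=1/(2+\gamma)\in(1/3,1/2)$.

**Theorem 1.** *For every $q\ge2$ and $\epsilon>0$, detection and recovery can be solved with $O(n^{\beta+\epsilon})$ quantum queries.*

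We first explain the idea. The labels on the boundary of a ball of size $N$ are slightly biased toward the label of its center. As a result, the unit vector spread over that boundary has overlap about $\sqrt{N^\gamma/n}$ with the informative eigenvectors. Exploring the ball costs $N$ queries and measuring the overlap costs about $\sqrt{n/N^\gamma}$. The costs balance at $N=n^\beta$. The idea of growing a seed set classically before a quantum search is due to Apers [Ap1, Ap2].

Fix $\tau\in(0,1/15)$ and put $\ell=\lfloor\tau\log_d n\rfloor$ and $\mu=|d\lambda|^\ell$. Let $M_{uv}$ be the number of self-avoiding paths of length $\ell$ from $u$ to $v$. We use the following results of Stephan and Massoulié, which build on [Mas, BLM]. The null model is their case $a=b$.

**Proposition 1 ([SM]).** *There is a constant $C\ge1$ such that the following hold with high probability.*

1. *Under both laws, the largest eigenvalue of $M$ lies in $[d^\ell/C,Cd^\ell]$. Under $\mathbb P_1$, exactly $q-1$ further eigenvalues have absolute value in $[\mu/C,C\mu]$. Under both laws, all remaining eigenvalues have absolute value at most $d^{\ell/2}\log^Cn$.*
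2. *Under $\mathbb P_1$, let $\Pi$ project onto the eigenvectors for those $q-1$ eigenvalues, and let $x(v)=\mathbf 1[\sigma_v=1]-1/q$. Then $\|(I-\Pi)Mx\|=o(\|Mx\|)$ and $\|Mx\|\ge\mu\sqrt n/C$.*
3. *Under both laws, every ball of radius $r\le\log_dn$ has at most $d^r\log^2n$ vertices.*

The lower bound on $\|Mx\|$ is their law of large numbers for label counts at distance $\ell$. These counts give the entries of $Mx$ except at the few vertices whose $\ell$-neighborhood contains a cycle. Part 3 is the standard neighborhood growth bound.

We work on this event, and set $\Pi=0$ under $\mathbb P_0$. Part 2 gives $\|Mx\|\le2\|M\Pi x\|\le2C\mu\|\Pi x\|$. Hence, under $\mathbb P_1$,
$$\|\Pi x\|^2\ge cn,\qquad c=1/(4C^4).\tag{1}$$

We need three standard quantum tools. Recall that a *block-encoding* of a matrix is a unitary that has the matrix as a block.

- A symmetric matrix with at most $h$ nonzero entries per row, each of absolute value at most $h'$, can be block-encoded after division by $hh'$, using $O(1)$ computations of a row [GSLW].
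- Given a block-encoding of a Hermitian $B$ and a real polynomial $P$ bounded by $1/2$ on $[-1,1]$, one can block-encode $P(B)$ with $O(\deg P)$ calls [GSLW].
- An amplitude can be estimated to additive error $\delta$, with failure probability $1/n$, using $O(\delta^{-1}\log n)$ calls [BHMT].

A row of $M$ is computed by a breadth-first search with at most $d^\ell\log^2n$ queries. So $M/\Lambda$, with $\Lambda=n^{3\tau}$, has a block-encoding that uses $n^{O(\tau)}$ queries. We stop every search at the size given in part 3, so the query bounds hold on all graphs.

Next we define a filter. Let $F$ be the even continuous function that equals $\mu/(4C|y|)$ for $\mu/C\le|y|\le C\mu$, vanishes for $|y|\le\mu/(2C)$ and $|y|\ge2C\mu$, and is linear in between. It is $O(1)$-Lipschitz and at most $1/4$. By Jackson's theorem, some polynomial $F_0$ of degree $n^{O(\tau)}$ is within $n^{-10\tau}$ of $F$ on $[-\Lambda,\Lambda]$.

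Let $k$ be the largest even integer with $d^{k\ell}\le n^\beta$. Then $1/(5\tau)\le k=O(1)$ and $d^{k\ell}\ge n^{\beta-2\tau}$. Put $P=F_0^k$ and $\nu=(\mu/4C)^k$.

> **Algorithm 1.**
> **Input:** the oracle $O_G$ and a vector $z$ of the form $e_u$ or $e_u\pm e_v$.
> 1. Explore to depth $k\ell$ from the support of $z$ and compute $s=M^kz$. If $s=0$, return $0$.
> 2. Prepare the state $s/\|s\|$ and apply the block-encoding of $P(M)$.
> 3. By amplitude estimation on step 2, estimate $\|P(M)s\|/\|s\|$ to within $n^{-\beta-4\tau}$.
> 4. Return the estimate multiplied by $\sqrt n\,\|s\|/\nu$. Call this value $\mathrm{Est}(z)$.

Since $s$ is known classically, preparing it needs no queries. The algorithm therefore makes $n^{\beta+O(\tau)}$ queries.

**Lemma 2.** *Suppose $u,v$ avoid a certain set of at most $n^{1-\tau}$ vertices. Then, with probability at least $1-1/n$,*
$$\mathrm{Est}(z)=(1+o(1))\sqrt n\,\|\Pi z\|+o(1).$$

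*Proof.* We have $P(M)s=(MF_0(M))^kz$. At an eigenvalue $y$ belonging to $\Pi$, $(yF_0(y))^k=(1+o(1))\nu$. At every other eigenvalue $F$ vanishes, so $|yF_0(y)|^k\le(Cd^\ell)^kn^{-2}\le1/n$. Therefore
$$\|P(M)s\|=(1+o(1))\nu\|\Pi z\|+O(1/n).$$

By Proposition 1,
$$\sum_u\|M^ke_u\|^2=\operatorname{tr}M^{2k}\le q(Cd^\ell)^{2k}+n\,d^{k\ell}\log^{2kC}n\le n^{1+\beta+o(1)}.$$
So all but $n^{1-\tau}$ vertices satisfy $\|M^ke_u\|\le n^{\beta/2+\tau}$. Also $\nu=\Theta(d^{k\ell(1+\gamma)/2})=\Omega(n^{\beta(1+\gamma)/2-2\tau})$. Since $1-\beta\gamma=2\beta$, the multiplier in step 4 is $O(n^{\beta+3\tau})$. The estimation error thus contributes $O(n^{-\tau})$. ∎

*Proof of Theorem 1.* Choose $\tau$ small in terms of $\epsilon$.

For detection, (1) gives
$$cn\le\sum_ux(u)\langle\Pi e_u,\Pi x\rangle\le\sqrt n\sum_u\|\Pi e_u\|.$$
So for uniform $u$, the variable $\sqrt n\|\Pi e_u\|$ has mean at least $c$ and second moment $q-1$. By the Paley–Zygmund inequality it is at least $c/2$ with probability at least $c^2/(4q)$. Under $\mathbb P_0$ it is zero. We run Algorithm 1 on $\lceil\log n\rceil$ random vertices and accept if some output exceeds $c/4$. By Lemma 2 this solves detection.

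For recovery, let $X=n\Pi_{uv}$ and
$$\tilde X=\tfrac14\big(\mathrm{Est}(e_u+e_v)^2-\mathrm{Est}(e_u-e_v)^2\big).$$
Since $n\|\Pi e_u\|^2$ has bounded mean, Lemma 2 shows that $\tilde X-X\to0$ in probability.

Write $x_i(v)=\mathbf 1[\sigma_v=i]-1/q$, so that $\kappa(\sigma_u,\sigma_v)=q\sum_ix_i(u)x_i(v)$. Averaging over $u,v$ gives
$$\mathbb E[\kappa X]=\frac qn\sum_i\|\Pi x_i\|^2\ge c,\qquad \mathbb E X^2=q-1.$$
Let $[y]$ denote $y$ clipped to $[-K,K]$, where $K=2q^2/c$. Since $|X-[X]|\le X^2/K$, we get $\mathbb E[\kappa\,[X]]\ge c/2$. We output $1$ with probability $\frac12+[\tilde X]/(2K)$. The advantage is at least $c/(4K)-o(1)$. ∎

## 4 Lower bounds below the threshold

**Theorem 2.** *Let $q\ge2$ and $d\lambda^2<1$. There are constants $c,K>0$ such that every quantum algorithm making at most $cn$ queries satisfies*
$$\mathbb P_1[\text{accept}]\le K\sqrt{\mathbb P_0[\text{accept}]}+o(1),$$
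*and every recovery algorithm making at most $cn$ queries has advantage $O(n^{-1/2})$.*

We use the polynomial method [BBCMW]. A query reads a whole row, so the acceptance probability can have degree of order $n^2$. Lemma 1 will show that only its part of degree at most $\delta n$ matters. That part is controlled by the low-degree calculation of [HS, BBKMW], which we give at linear degree.

For an edge set $S$, let $\chi_S(G)=\prod_{e\in S}(G_e-p)/\sqrt{p(1-p)}$. These functions form an orthonormal basis under $\mathbb P_0$. For a function $h$ of the labels, put
$$c_h(S)=\mathbb E_1[h\chi_S]=\mathbb E_\sigma\Big[h(\sigma)\prod_{uv\in S}\lambda\sqrt{\tfrac p{1-p}}\,\kappa(\sigma_u,\sigma_v)\Big],\qquad L_h=\sum_{|S|\le\delta n}c_h(S)^2 .$$

**Lemma 3.** *For some $\delta>0$, $L_1=O(1)$, and the average of $L_{\kappa(\sigma_u,\sigma_v)}$ over $u,v\in[n]$ is $O(1/n)$.*

*Proof.* Write $\kappa(i,j)=\langle\phi_i,\phi_j\rangle$ with $\phi_i\in\mathbb R^{q-1}$, where $\phi_i$ has mean zero and identity covariance for uniform $i$. Let $\sigma'$ be an independent copy of $\sigma$. The vectors $\xi_u=\phi_{\sigma_u}\otimes\phi_{\sigma'_u}$ are independent, with mean zero, identity covariance and norm $q-1$. Put
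$$Z=\frac1{\sqrt n}\sum_u\xi_u,\qquad y_{uv}=\frac{\lambda^2p}{1-p}\langle\xi_u,\xi_v\rangle,\qquad y=\frac12\sum_{u,v}y_{uv}=\frac{d\lambda^2}{2(1-p)}\|Z\|^2 .$$

Then $c_h(S)^2=\mathbb E[h(\sigma)h(\sigma')\prod_{e\in S}y_e]$. More generally, $h(\sigma)h(\sigma')$ times any monomial in the $y_{uv}$ has nonnegative expectation, since that expectation is a nonnegative multiple of a square. Hence
$$L_h\le\mathbb E\big[h(\sigma)h(\sigma')\,e_\delta(y)\big],\qquad e_\delta(y)=\sum_{j\le\delta n}y^j/j!.$$
For $h=\kappa(\sigma_u,\sigma_v)$, the average of $h(\sigma)h(\sigma')$ over $u,v$ is $\|Z\|^2/n$. So it suffices to prove that $\mathbb E[(1+\|Z\|^2)e_\delta(y)]=O(1)$.

Fix $\rho\in(d\lambda^2,1)$. Bernstein's inequality, applied to each direction in a sufficiently fine finite net, gives constants $\zeta,C>0$ with
$$\Pr[\|Z\|\ge r]\le Ce^{-\rho r^2/2}\qquad(0\le r\le\zeta\sqrt n).$$
On the event $\|Z\|\le\zeta\sqrt n$ we use $e_\delta(y)\le e^y$, which gives a bounded contribution. The complementary event has probability at most $Ce^{-\rho\zeta^2n/2}$. On it we use $y\le q^2n$ and
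$$e_\delta(y)\le\delta^{-\delta n}e^{\delta y}\le e^{n(\delta\log(1/\delta)+\delta q^2)}.$$
Its contribution is $o(1)$ when $\delta$ is small. ∎

*Proof of Theorem 2.* Let $f(G)\in[0,1]$ be the acceptance probability after $T\le cn$ queries, and let $\hat f(S)=\mathbb E_0[f\chi_S]$. For $|h|\le q$ we have
$$\mathbb E_1[hf]=\sum_S\hat f(S)c_h(S).$$

By Lemma 1, $\hat f(S)=0$ unless $S$ has a vertex cover of size at most $2T$. At most $2^n(2Tn)^j/j!$ sets of $j$ edges have such a cover. Moreover $|\hat f(S)|\le\mathbb E_0|\chi_S|=(2\sqrt{p(1-p)})^{|S|}$, so $|\hat f(S)c_h(S)|\le q(2pq)^{|S|}$. The terms with $|S|>\delta n$ therefore contribute at most
$$q\,2^n\sum_{j>\delta n}\Big(\frac{4eqdc}{\delta}\Big)^j\le e^{-n}$$
when $c$ is small enough.

By Cauchy–Schwarz, the remaining terms contribute at most $\sqrt{L_h\,\mathbb E_0f^2}\le\sqrt{L_h\,\mathbb E_0f}$. Taking $h=1$ proves the first claim. For the second, take $h=\kappa(\sigma_u,\sigma_v)$, let $f$ be the probability of output $1$ on input $(u,v)$, and average over $u,v$. ∎

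## 5 The exact exponent for two clusters

**Theorem 3.** *Let $q=2$, $d\lambda^2>1$ and $\epsilon>0$. If a quantum algorithm makes $T\le n^{\beta-\epsilon}$ queries, then its acceptance probabilities under $\mathbb P_0$ and $\mathbb P_1$ differ by $o(1)$, and its recovery advantage is $o(1)$.*

We outline the proof before giving the details. We use Zhandry's compressed oracle [Zh], in a form for product distributions similar to that of [HM]. It represents the algorithm's knowledge by a small graph $D$, which we call the record. We attach to $D$ the distribution of the labels suggested by its edges, and show that this nearly turns the null computation into the planted one. The error per query is governed by the correlations of an Ising model on $D$. These are comparable to the correlations on a tree with branching number $d$ and about $T$ vertices.

Write the labels as $\pm1$, so that $\kappa(\sigma_u,\sigma_v)=\sigma_u\sigma_v$. We may assume $\epsilon<1/3$. Fix $t\in(|\lambda|,1)$ so close to $|\lambda|$ that $(\beta-\epsilon/2)(2+\log_d(dt^2))<1$. In this section and the appendices, put
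$$\ell=\lceil(\beta-\epsilon/2)\log_dn\rceil,\qquad N=d^\ell,\qquad k=t^{-\ell},\qquad \Xi=Nt^{2\ell}=N/k^2,\qquad \Delta=\lceil\log^2n\rceil .$$
Then $\Xi\ge1$, and
$$N^2\le n^{1-\epsilon},\qquad T^2\,\Xi/n\le n^{-\epsilon}.\tag{2}$$
Finally, fix $\eta\in(0,\epsilon/10)$ so small that
$$t^\ell n^{2\eta}\le1,\qquad 2\eta\log(4d)<\log(t/|\lambda|).\tag{3}$$

**Records:** Store the graph in one qubit for each pair of vertices. Let $Y_e=|1\rangle\langle0|-|0\rangle\langle1|$ act on qubit $e$. Put $\alpha=\arcsin\sqrt p$ and $\alpha_{uv}(\sigma)=\arcsin\sqrt{p(1+\lambda\sigma_u\sigma_v)}$. If $\psi(G)$ is the algorithm's state at some moment, define
$$\Phi_0=e^{-\alpha\sum_eY_e}\sum_G\sqrt{\mathbb P_0(G)}\,|G\rangle\psi(G),$$
$$\Phi_1=2^{-n/2}\sum_\sigma|\sigma\rangle\,e^{-\sum_e\alpha_e(\sigma)Y_e}\sum_G\sqrt{\mathbb P_1(G\mid\sigma)}\,|G\rangle\psi(G).$$
Before the first query, the graph register of both states is $|\emptyset\rangle$. The *record* is the random graph $D$ obtained by measuring the graph register of $\Phi_0$.

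We call a graph *tame* if it has the following three properties.

- (T1) It has at most $N/4$ edges.
- (T2) Every ball of radius $r\le\ell$ has at most $n^\eta d^r$ vertices.
- (T3) Any two vertices, possibly equal, are joined by at most $n^\eta$ non-backtracking walks of length at most $2\ell$.

Subgraphs of tame graphs are tame.

**Lemma 4.** *At every moment of the computation, $\Pr[H\subseteq D]\le(4p)^{|H|}$ for each edge set $H$, and $D$ is tame with probability at least $1-n^{-1+4\eta}$.*

**The Ising model on a record:** Let $\pi_D(\sigma)\propto\prod_{uv\in D}(1+\lambda\sigma_u\sigma_v)$, and let $C_D(x,y)=\mathbb E_{\pi_D}[\sigma_x\sigma_y]$. Write $\operatorname{cyc}(D)$ for the number of edges outside a spanning forest, and $D^v$ for $D$ with the edges at $v$ removed. We call $D$ *good for $v$* if $D^v$ is tame and $\deg_D(v)\le\Delta$.

**Lemma 5.** *Suppose $\operatorname{cyc}(D)\le k$.*

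1. *If $D$ is good for $v$, then the operator norm $\|C_D\|$ and the sum $\sum_wC_D(v,w)^2$ are both at most $n^{7\eta}\Xi$.*
2. *If $D$ is tame, then $|C_D(x,y)|=O\big(n^\eta(|\lambda|/t)^{\operatorname{dist}_D(x,y)}\big)$.*

Lemma 5 is proved in Appendix A and Lemma 4 in Appendix B.

We now define the map that compares the two computations:
$$W|D\rangle=g(D)\,|\pi_D\rangle|D\rangle,\qquad |\pi_D\rangle=\sum_\sigma\sqrt{\pi_D(\sigma)}\,|\sigma\rangle,\qquad g(D)=\max\Big\{0,\,1-\frac{\operatorname{cyc}(D)}k\Big\}.$$
It is a contraction and acts trivially on the algorithm's registers. Initially $\Phi_1=W\Phi_0$.

Let $O$ be the query controlled by the graph register. It satisfies $OW=WO$. On the subspace where the query register holds $v$, put
$$X_0=\alpha\sum_{w\ne v}Y_{vw},\qquad X_1=\sum_{w\ne v}\alpha_{vw}(\sigma)Y_{vw}.$$
Rotations outside row $v$ commute with a query to $v$. Hence a query acts on $\Phi_i$ as $Q_i=e^{-X_i}Oe^{X_i}$.

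**Lemma 6.** *Suppose $\varphi$ is supported on basis states in which the graph is good for the vertex in the query register. Then*
$$\|(X_1W-WX_0)\varphi\|\le n^{4\eta}\sqrt{\Xi/n}\,\|\varphi\|.$$

*Proof.* The operators preserve the query register, so fix its value $v$ and write $\varphi=\sum_D|D\rangle\varphi_D$. Replace each angle by its sine. This changes $X_0$ and $X_1$ by $O(n\cdot n^{-3/2})$ in operator norm, which is within the claimed bound.

Fix $D$ good for $v$. For $w\ne v$ with $vw\notin D$, put
$$g=g(D),\qquad g_w=g(D+vw),\qquad z_w=\sqrt{1+\lambda C_D(v,w)}.$$
By the definition of $\pi_D$,
$$\sqrt{1+\lambda\sigma_v\sigma_w}\;|\pi_D\rangle=z_w|\pi_{D+vw}\rangle.\tag{4}$$

If $g=0$, then every $g_w=0$ and the terms below vanish. Otherwise Lemma 5 applies. We have $0\le g-g_w\le1/k$, and $g_w=g$ unless $w$ is in the component of $v$. That component has at most $N$ vertices, so $\sum_w(g-g_w)^2\le N/k^2=\Xi$. Also $|z_w^{\pm1}-1|=O(|C_D(v,w)|)$, because $|\lambda|<1$. Consequently
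$$\sum_w(gz_w-g_w)^2+\sum_w(g_w/z_w-g)^2=O(n^{7\eta}\Xi).\tag{5}$$

By (4), the part of $X_1W-WX_0$ that adds an edge sends $\varphi$ to
$$\sqrt p\sum_D\sum_w(gz_w-g_w)\,|\pi_{D+vw}\rangle|D+vw\rangle\varphi_D .$$
Each graph $D+vw$ arises from at most $\Delta+1$ pairs $(D,w)$. By Cauchy–Schwarz and (5), the squared norm is $O(p\Delta n^{7\eta}\Xi)\|\varphi\|^2$.

For the part that removes an edge, (4) shows that the component on $|D\rangle$ is $-\sqrt p$ times
$$|\pi_D\rangle\sum_w\Big(\frac{g_w}{z_w}-g\Big)\varphi_{D+vw}\;+\;\lambda\sigma_v\sum_w\sigma_w|\pi_D\rangle\,\varphi'_w,\qquad \varphi'_w=\frac{g_w}{z_w}\varphi_{D+vw}.$$
Here $D$ is good whenever $D+vw$ is. We bound the first term by Cauchy–Schwarz and (5). The second has squared norm
$$\lambda^2\sum_{w,w'}C_D(w,w')\langle\varphi'_w,\varphi'_{w'}\rangle\le\|C_D\|\sum_w\|\varphi'_w\|^2 .$$
So both squared norms are $O(n^{7\eta}\Xi)\sum_w\|\varphi_{D+vw}\|^2$. Summing over $D$ counts each good graph at most $\Delta$ times. This again gives $O(p\Delta n^{7\eta}\Xi)\|\varphi\|^2$. ∎

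**Lemma 7.** *Let $E=e^{X_1}W-We^{X_0}$. At every moment of the computation, $\|E\Phi_0\|=O(n^{4\eta}\sqrt{\Xi/n})$.*

*Proof.* Let $\Gamma$ project onto the basis states in which $D^v$ is tame, where $v$ is the query vertex. By Lemma 4, $\|E(I-\Gamma)\Phi_0\|\le2n^{2\eta-1/2}$. Since $\Gamma$ commutes with $X_0$,
$$E\Gamma\Phi_0=\int_0^1e^{(1-r)X_1}(X_1W-WX_0)\,\Gamma e^{rX_0}\Phi_0\,dr .$$

In the state $e^{rX_0}\Phi_0$, each qubit of row $v$ has been rotated back by $\alpha'=(1-r)\alpha$ instead of $\alpha$. Projecting such a qubit onto $|1\rangle$ combines the algorithm's states without and with that edge, with coefficients $-\sin\alpha'\cos\alpha$ and $\cos\alpha'\sin\alpha$. Both have absolute value at most $\sqrt p$. So the probability that the query vertex is $v$ and that $\Delta$ given edges at $v$ are present is at most $(4p)^\Delta$.

It follows that the query vertex has degree above $\Delta$ with probability at most $n(4d)^\Delta/\Delta!=n^{-\omega(1)}$. Since $\|X_i\|=O(\sqrt n)$, this part of the state is negligible. Lemma 6 applies to the rest. ∎

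*Proof of Theorem 3.* From $OW=WO$ we get
$$Q_1W-WQ_0=e^{-X_1}OE-e^{-X_1}EQ_0 .$$
Apply Lemma 7 just before and just after a query. It shows that the query increases $\|\Phi_1-W\Phi_0\|$ by $O(n^{4\eta}\sqrt{\Xi/n})$. The algorithm's other unitaries do not change this norm. By (2), at the end
$$\|\Phi_1-W\Phi_0\|=O(n^{4\eta-\epsilon/2})=o(1).$$

Let $B$ be the projector for output $1$. Since $W$ is a contraction that commutes with $B$, we have $\|B\Phi_1\|\le\|B\Phi_0\|+o(1)$. The same holds for $I-B$. Hence the two acceptance probabilities differ by $o(1)$.

For recovery, the input vertices coincide with probability $1/n$, so fix inputs $x\ne y$. The advantage on this input is
$$\langle\Phi_1,\sigma_x\sigma_yB\,\Phi_1\rangle=\sum_Dg(D)^2C_D(x,y)\,\|B(\Phi_0)_D\|^2+o(1).$$
Put $r_0=\log n/(2\log(4d))$. By Lemma 4,
$$\Pr[\operatorname{dist}_D(x,y)\le r_0]\le\sum_{1\le r\le r_0}n^{r-1}(4p)^r=o(1),$$
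and $D$ is tame with probability $1-o(1)$. For the remaining records, either $g(D)=0$, or Lemma 5 and (3) give $C_D(x,y)=o(1)$ uniformly. ∎

## A Correlations on Tame Graphs

In both appendices, "walk" means non-backtracking walk.

### A.1 Counting walks

**Lemma 8.** *Let $F$ be a graph with $\operatorname{cyc}(F)\le j$, where $j\ge1$. Suppose any two vertices are joined by at most $m$ walks of length at most $L$. Then any two vertices are joined by at most $m(8jLm)^{\lceil r/L\rceil-1}$ walks of length $r\ge1$.*

*Proof.* Let $H$ be the union of the walks of length $r$ from $x$ to $y$. It is connected, and only $x$ and $y$ can have degree one. Since $\sum_z(\deg_Hz-2)\le2j-2$, the vertices of degree at least three satisfy $\sum(\deg_Hz-2)\le2j$. Their total degree is therefore at most $6j$.

Consider a walk of length $L$ in $H$ from a given vertex. Its endpoint is determined by its last step out of a vertex of degree at least three, together with the time of that step. If there is no such step, the endpoint is determined by the first step. So there are at most $6jL+2\le8jL$ possible endpoints.

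To count the walks from $x$ to $y$, choose their positions at the multiples of $L$ strictly between $0$ and $r$. Then choose the $\lceil r/L\rceil$ connecting segments. ∎

### A.2 Proof of Lemma 5

Put $\theta=|\lambda|$. Ising correlations are bounded in absolute value by those of the ferromagnet with the same absolute couplings [Gi]. Fisher's bound [Fi] for that ferromagnet then gives
$$|C_D(x,y)|\le\sum_P\theta^{|P|},\tag{6}$$
where $P$ ranges over the self-avoiding paths from $x$ to $y$ in $D$.

Let $F$ be tame with $\operatorname{cyc}(F)\le k$, and let $A_r(x,y)$ count its walks of length $r$ from $x$ to $y$. By (T3) and Lemma 8, for every integer $i\ge0$,
$$A_r(x,y)\le n^\eta(kn^{2\eta})^i\qquad\text{when }2i\ell<r\le2(i+1)\ell.\tag{7}$$
By (3), it follows that $t^rA_r(x,y)\le n^\eta(t^\ell n^{2\eta})^i\le n^\eta$. Taking $F=D$ and using (6) proves part 2.

For part 1, take $F=D^v$. We claim that for all $x$ and all $r\ge0$,
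$$t^{2r}\sum_yA_r(x,y)^2\le n^{6\eta}\Xi.\tag{8}$$
There are three cases.

- If $r\le\ell$, then (T2) and (T3) bound the left side by $n^{3\eta}(dt^2)^r\le n^{3\eta}\Xi$.
- If $\ell<r\le2\ell$, then (T1) and (T3) bound it by $n^{2\eta}Nt^{2\ell}=n^{2\eta}\Xi$.
- If $r>2\ell$, then (T1) and (7) bound it by $n^{2\eta}N(t^{2\ell}n^{4\eta})^i$ with $i\ge1$. By (3) this is at most $n^{6\eta}\Xi$.

Fix $\theta'\in(\theta,t)$, and put $R=\sum_r\theta^rA_r$ and $R'=\sum_r(\theta')^rA_r$. By (8), both series converge and every row of $R$ has squared norm $O(n^{6\eta}\Xi)$. The entries of $A_r$ are integers, so (8) also gives
$$K:=\max_x\sum_r(\theta')^{2r}\sum_yA_r(x,y)=O(n^{6\eta}\Xi).$$

We bound $\|R\|$ by a cancellation argument in the spirit of Haagerup's inequality [Ha]. Take a walk from $x$ to $y$ and a walk from $y$ to $z$. Write them as $P_1U$ and $U^{-1}P_2$, with $U$ as long as possible. Then $P_1P_2$ is non-backtracking, and the pair is determined by $P_1P_2$, the number $|P_2|$, and $U$. Its weight in $R'R$ is at most
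$$(\theta')^{|P_1P_2|}\,(\theta/\theta')^{|P_2|}\,(\theta')^{2|U|}.$$
Summing over $U$ and $|P_2|$ gives the entrywise inequality
$$R'R\le\frac{K}{1-\theta/\theta'}\,R'.$$
So the strictly positive row vector $\xi=\mathbf 1^{\mathsf T}R'$ satisfies $\xi R\le O(K)\xi$. Since $R$ is nonnegative and symmetric, $\|R\|=O(K)$.

Finally, put $h=e_v+\sum_{u:\,uv\in D}Re_u$. A self-avoiding path in $D$ either avoids $v$ or visits it once. So (6) gives $|C_D|\le R+hh^{\mathsf T}$ entrywise, and $|C_D(v,w)|\le h(w)$. Since $\|h\|^2=O(\Delta^2n^{6\eta}\Xi)$, both bounds in part 1 follow. ∎

## B Records Are Tame

Projecting a qubit of $\Phi_0$ onto $|1\rangle$ produces $\sqrt{p(1-p)}$ times the difference between the algorithm's states with and without that edge. Hence, for every edge set $H$,
$$\Pr[H\subseteq D]=p^{|H|}\;\mathbb E_0\Big[\mathbf 1[G\cap H=\emptyset]\,\Big\|\sum_{J\subseteq H}(-1)^{|J|}\psi(G\cup J)\Big\|^2\Big].\tag{9}$$
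This gives $\Pr[H\subseteq D]\le(4p)^{|H|}$ at once. That bound would only show that records grow at rate $4d$, which gives the wrong exponent. We first remove the factor $4$ along long paths.

### B.1 Subgraph counts in a record

Let $s=\lfloor\eta\log_2n\rfloor$. Let $H$ be an abstract graph with at most $n/2$ vertices, and let $\iota:V(H)\to[n]$ be a uniformly random injection. The next lemma is an iterated form of the hybrid argument of [BBBV].

**Lemma 9.** *Let $J,U_1,\dots,U_j$ be pairwise vertex-disjoint sets of edges of $H$, where each $U_i$ spans at most $s$ vertices. For every fixed $G$,*
$$\mathbb E_\iota\Big\|\sum_{I\subseteq[j]}(-1)^{|I|}\,\psi\Big(G\cup\iota(J)\cup\bigcup_{i\in I}\iota(U_i)\Big)\Big\|^2\le\Big(\frac{8T^2s}n\Big)^j .$$

*Proof.* For the graph indexed by $I$, let $O_I$ be the oracle and $\psi_r^I$ the state after $r$ queries and the unitary that follows them. Put $\delta_r(A)=\sum_{I\subseteq A}(-1)^{|I|}\psi_r^I$.

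By disjointness, $O_I=O_A-\sum_{i\in A\setminus I}E_i$ for $I\subseteq A$, where $E_i=O_{\{i\}}-O_\emptyset$. The operator $E_i$ has norm at most $2$, and it vanishes unless the query vertex is in $\iota(V(U_i))$. Hence, up to a unitary,
$$\delta_{r+1}(A)=O_A\,\delta_r(A)-\sum_{i\in A}E_i\,\delta_r(A\setminus\{i\}).$$

The vector $\delta_r(A\setminus\{i\})$ does not depend on the values of $\iota$ on $V(U_i)$. Given the other values of $\iota$, each vertex lies in $\iota(V(U_i))$ with probability at most $2s/n$. Put $\zeta=\sqrt{8s/n}$ and $x_r(A)=(\mathbb E_\iota\|\delta_r(A)\|^2)^{1/2}$. Then
$$x_{r+1}(A)\le x_r(A)+\zeta\sum_{i\in A}x_r(A\setminus\{i\}).$$
We have $x_r(\emptyset)=1$, and $x_0(A)=0$ for $A\neq\emptyset$. Induction gives $x_r(A)\le(r\zeta)^{|A|}$. ∎

**Lemma 10.** *Let $H$ have $O(\log n)$ edges and be a subdivision of a connected multigraph with $O(1)$ edges. Then the expected number of injections $\iota$ with $\iota(H)\subseteq D$ is at most $n^{|V(H)|}p^{|E(H)|}\log^{O(1)}n$.*

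*Proof.* Partition $E(H)$ into $m=O(1)$ paths of length at most $s$ whose interior vertices have degree two in $H$. For an edge set $J$, let $S_J$ act on functions of $G$ by $S_J\psi(G)=\psi(G\cup\iota(J))$. The alternating sum in (9) is obtained by applying to $\psi$ the product, over these paths $P$, of $\sum_{J\subseteq P}(-1)^{|J|}S_J$.

For $J\subseteq P$, let $J'$ be the union of the longest initial segment and the longest final segment of $P$ contained in $J$. Let $J^\circ=J\setminus J'$. The vertices of $J^\circ$ are interior to $P$ and do not meet $J'$. We have
$$\sum_{J\subseteq P}(-1)^{|J|}S_J=\sum_{J\subseteq P}(-1)^{|J|}S_{J'}+\sum_{J:\,J^\circ\ne\emptyset}(-1)^{|J|}S_{J'}(S_{J^\circ}-1).$$

In the first sum, fix $J'$. Then $J^\circ$ ranges over all subsets of the gap $P\setminus J'$ that omit its first and last edges. So the terms cancel unless the gap has at most two edges, and at most $2s$ terms survive. The second sum has at most $2^s$ terms.

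Now expand the product over the $m$ paths. Lemma 9 applies to each term, with the sets $J^\circ$ as the $U_i$. By the triangle inequality, the alternating sum has root mean square norm over $\iota$ at most
$$\big(2s+2^s\sqrt{8T^2s/n}\big)^m\le(2s+1)^m .$$
Here we used $2^s\le n^\eta$ and $T\le n^{1/2-\epsilon}$. Drop the indicator in (9) and sum over $\iota$. ∎

### B.2 Proof of Lemma 4

The first claim was shown after (9). We verify the three properties in turn.

**Property (T1).** By Lemma 1, the alternating sum in (9) vanishes unless $H$ has a vertex cover of size at most $T$. So $D$ always has such a cover. Its maximum degree exceeds $\Delta$ with probability at most $n(4d)^\Delta/\Delta!=n^{-\omega(1)}$. Otherwise $|D|\le T\Delta\le N/4$.

**Property (T2).** Fix $r\le\ell$ and put $m=\lceil3/\eta\rceil$. Given $v$ and an $m$-tuple of vertices in the ball $B_D(v,r)$, take the union of the paths from $v$ to them in a breadth-first tree. This is a tree with marked vertices and at most $mr$ edges. There are at most $(mr+1)^{2m}$ such marked trees up to isomorphism. By Lemma 10,
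$$\mathbb E\sum_v|B_D(v,r)|^m\le n^{1+o(1)}d^{mr}.$$
Markov's inequality and a union bound over $r$ show that (T2) fails with probability at most $n^{-2+o(1)}$.

**Property (T3).** For $L=O(\log n)$, let $H_L(x,y)$ be the union of all walks in $D$ of length at most $L$ from $x$ to $y$. Suppose $\operatorname{cyc}(H_L(x,y))\ge j$, where $j$ is a constant. We extract a small subgraph as follows.

Start with a shortest path from $x$ to $y$. Take one of the walks that has an edge outside the current subgraph. Follow it from its first such edge until it reaches the current subgraph or repeats a vertex, and add this stretch. Because the walk does not backtrack, the stretch adds one more edge than it adds vertices.

After $j$ such steps we have a subgraph with $|V|-|E|=1-j$ and $|E|\le(j+1)L$. It is a subdivision of a multigraph with $O(j)$ edges, and it has only $\log^{O(1)}n$ possible isomorphism types. By Lemma 10,
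$$\Pr\big[\operatorname{cyc}(H_L(x,y))\ge j\text{ for some }x,y\big]\le n^{1-j+o(1)}d^{(j+1)L}.$$

We use this bound twice. With $L=2\ell$ and $j=\lceil4/\epsilon\rceil$, the probability is at most $n^{-2+o(1)}$ by (2). With $L=L_0:=\lfloor\eta\log_dn\rfloor$ and $j=2$, it is at most $n^{-1+3\eta+o(1)}$.

Suppose neither event occurs. Then each $H_{L_0}(x,y)$ has at most one cycle. In such a graph, a walk from $x$ to $y$ is determined by its signed number of crossings of one fixed edge of the cycle. So at most $2L_0+1$ walks of length at most $L_0$ join any two vertices.

Apply Lemma 8 to $H_{2\ell}(x,y)$ with $L=L_0$, $m=2L_0+1$ and $j=\lceil4/\epsilon\rceil$. Since $\ell/L_0=O(1)$, only $\log^{O(1)}n$ walks of length at most $2\ell$ join $x$ to $y$. This proves (T3).

The three failure probabilities sum to at most $n^{-1+4\eta}$. ∎
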